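\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title[The PBW theorem for finite $W$-superalgebras]{The PBW theorem for finite $W$-superalgebras via Taylor's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B35. Secondary 17B50}

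\begin{abstract}
We give a short proof of the PBW theorem of Zeng and Shu for the finite $W$-superalgebra $U(\g,e)$ of a basic classical Lie superalgebra $\g$. We write Taylor's formula on the generalized Gelfand-Graev module, with the Whittaker operators in place of partial derivatives. The resulting linear map is unitriangular, and it carries $U(\g,e)$ onto the polynomials that do not involve the variables of expansion. The argument does not depend on the parity of $\dim\g(-1)_{\bar1}$. It gives a formula for the generators, and it applies equally to reduced $W$-superalgebras in positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}

\noindent{\bf 1.1.} To a nilpotent element $e$ of a complex semisimple Lie algebra $\g$ one attaches the finite $W$-algebra $U(\g,e)$. Its structure theory begins with the PBW theorem, which identifies the graded algebra of $U(\g,e)$ under the Kazhdan filtration with the symmetric algebra of the centralizer $\g^e$. Kostant \cite{Ko} treated regular $e$, and Premet \cite{P} proved the general statement by reduction modulo $p$. Gan and Ginzburg \cite{GG} then found a proof in characteristic zero. It has three steps: a product decomposition of an affine space into a unipotent group and the Slodowy slice, the vanishing of higher Lie algebra cohomology, and a spectral sequence. A direct treatment in positive characteristic is due to Goodwin and Topley \cite{GT}.

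\medskip
\noindent{\bf 1.2.} For Lie superalgebras, De Sole and Kac \cite{DK} studied $W$-algebras through BRST cohomology. Zhao \cite{Z} carried the method of Gan and Ginzburg over to the queer Lie superalgebra, and noted that it also applies to a basic classical $\g$ when $\dim\g(-1)_{\bar1}$ is even. The statement for all basic classical $\g$ was conjectured by Poletaeva and Serganova \cite{PS} and proved independently by Zeng and Shu \cite{ZS1,ZS2}. Their proof follows Premet: it counts dimensions in characteristic $p$, using the work of Wang and Zhao \cite{WZ} on the Kac-Weisfeiler property, and then lifts to $\C$. Later, Shu and Xiao \cite{SX} extended Losev's construction \cite{L} to this setting by means of a formal super Darboux-Weinstein theorem.

\medskip
\noindent{\bf 1.3.} Let $\g$ be a basic classical Lie superalgebra over $\C$, let $e\in\g_{\bar0}$ be nilpotent, and let $\g=\bigoplus_j\g(j)$ be the Dynkin grading. Our purpose is to give a simpler proof of the main theorem of Zeng and Shu (\cite[Theorem 1.1]{ZS1}, \cite[Theorem 0.1]{ZS2}).

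\begin{theorem}\label{main}
For the Kazhdan filtration there are isomorphisms of graded superalgebras
\begin{enumerate}
\item $\gr U(\g,e)\cong S(\g^e)$ if $\dim\g(-1)_{\bar1}$ is even;
\item $\gr U(\g,e)\cong S(\g^e)\otimes\C[\theta]$ if $\dim\g(-1)_{\bar1}$ is odd,
\end{enumerate}
where $\C[\theta]$ is the exterior algebra on one odd generator of degree $1$.
\end{theorem}

We also obtain the detailed form of the theorem \cite[Theorem 6.1]{ZS1}, with its normalized generators, commutation relations and rationality statement, and the modular form \cite[Theorem 5.1]{ZS1}. No type is excluded, so $D(2,1;a)$ is allowed for every $a\neq0,-1$. The applications to the Kac-Weisfeiler bound in \cite{ZS1}, which are conditional on a conjecture, are not reconsidered here.

\medskip
\noindent{\bf 1.4.} Here is the argument. The algebra $U(\g,e)$ is the common kernel of certain operators $D_1,\dots,D_N$ on a module $Q_\chi$. As a vector space, $Q_\chi$ is a polynomial superalgebra in variables $y_i$ and $z_k$, and to leading order $D_i$ is $\partial/\partial y_i$. Let $\pi$ be the map that sets all $y_i$ equal to zero, and put
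\[
T(q)=\sum_\alpha\frac{y^\alpha}{\alpha!}\,\pi(D^\alpha q).
\]
By Taylor's formula $T$ is unitriangular, hence bijective. Its injectivity shows that $q$ is killed by all $D_i$ exactly when $T(q)$ is free of the $y_i$. So $T$ identifies $U(\g,e)$ with the polynomials in the $z_k$, and this is the theorem.

The only outside inputs are the PBW theorem for enveloping superalgebras and elementary $\mathfrak{sl}_2$-theory. We need no cohomology, spectral sequence, supergroup, completion or change of characteristic.

\medskip
\noindent{\bf 1.5.} The map $T$ is modelled on Skryabin's proof of his category equivalence \cite{Sk}; see \cite[Proposition 4.2]{WZ} for a super version. Skryabin uses dual bases and a triangularity argument to compare a Whittaker module with a space of linear maps from $U(\m)$ to its Whittaker vectors. We replace that target by the explicit polynomial algebra in the $z_k$, so that the space of Whittaker vectors is computed in the process. One may also regard $T$ as a lift to $Q_\chi$ of the product decomposition \cite[Lemma 2.1]{GG}, although we do not use that result. The order in which we compare monomials is the one in Premet's leading term lemma \cite[Lemma 3.2]{P}. For the mirabolic subalgebra of $\mathfrak{gl}_n$, Whittaker vectors are produced in another explicit way by Kalmykov's projector \cite{Ka}.

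\medskip
\noindent{\bf 1.6.} Section 2 fixes the notation. Section 3 contains the proof of Theorem~\ref{main}, followed by the description of generators and relations. Section 4 treats positive characteristic.

Subspaces, modules, derivations, commutators and symmetric algebras are all understood in the super sense. An element of $\g$ is called homogeneous if it is so for both the $\Z$-grading and the parity.

\section{Preliminaries}

\subsection{The subalgebra $\m$ and dual bases}\label{dual}

Fix an even non-degenerate supersymmetric invariant form $(\cdot,\cdot)$ on $\g$ and an $\mathfrak{sl}_2$-triple $(e,h,f)$ in $\g_{\bar0}$, with $h=f=0$ if $e=0$. Let $\g(j)$ be the $j$-eigenspace of $\ad h$. Put
\[
\chi(x)=(e,x),\qquad \omega(x,y)=\chi([x,y])=([e,x],y).
\]
The radical of $\omega$ is $\g^e$. By invariance of the form and $\mathfrak{sl}_2$-theory,
\begin{equation}\label{good}
\chi(\g_{\bar1})=0,\qquad \chi(\g(j))=0\ \text{ for } j\neq-2,\qquad \g^e\subseteq\bigoplus_{j\geqslant0}\g(j).
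\end{equation}
These are the only properties of $\g$ and $\chi$ that we shall use.

The form $\omega$ pairs $\g(j)$ only with $\g(-2-j)$. On $\g(-1)$ it is non-degenerate, symplectic on the even part and symmetric on the odd part. Let $\fl\subseteq\g(-1)$ be a maximal isotropic subspace and let $r=\dim\g(-1)_{\bar1}$. The orthogonal of $\fl$ in $\g(-1)$ is $\fl$ if $r$ is even. If $r$ is odd, it is $\fl\oplus\C v$ for an odd vector $v$ with $\omega(v,v)=1$. Set
\[
\m=\fl\oplus\bigoplus_{j\leqslant-2}\g(j),\qquad
\fc=\begin{cases}\g^e&\text{if $r$ is even},\\ \g^e\oplus\C v&\text{if $r$ is odd}.\end{cases}
\]

\begin{lemma}\label{perp}
The orthogonal of $\m$ with respect to $\omega$ is $\m\oplus\fc$. If $\fa$ is a graded complement to $\m\oplus\fc$ in $\g$, then $\omega$ pairs $\m$ and $\fa$ perfectly.
\end{lemma}

\begin{proof}
We compute the orthogonal in each degree $j$. For $j\leqslant-2$ it is all of $\g(j)$, since $\m\cap\g(-2-j)=0$. For $j=-1$ it was described above. For $j\geqslant0$ it is $\g^e\cap\g(j)$, since $\g(-2-j)\subseteq\m$. The second claim follows because $\m$ meets the radical $\g^e$ trivially.
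\end{proof}

In particular $\chi([\m,\m])=0$, so $\chi$ is a character of the subalgebra $\m$.

Fix any such $\fa$, for instance the one in \cite{ZS1}. Put $V=\fa\oplus\fc$, so that $\g=V\oplus\m$, and let $\pr:\g\to V$ be the projection. Choose homogeneous bases $y_1,\dots,y_N$ of $\fa$ and $z_1,\dots,z_s$ of $\fc$. We take the $z_k$ in $\g^e$, except that $z_s=v$ when $r$ is odd. Let $x_1,\dots,x_N$ be the basis of $\m$ dual to the $y_i$. Thus
\begin{equation}\label{pairing}
\omega(x_i,y_j)=\delta_{ij},\qquad \omega(x_i,z_k)=0.
\end{equation}
The vectors $x_i$ and $y_i$ have the same parity. We write
\[
x_i\in\g(-n_i),\qquad y_i\in\g(n_i-2),\qquad z_k\in\g(m_k),
\]
where $n_i\geqslant1$ and $m_k\geqslant-1$.

\subsection{Finite $W$-superalgebras}

\begin{defn}
Let $Q_\chi=U(\g)\otimes_{U(\m)}\C1_\chi$, where $\m$ acts on $1_\chi$ through $\chi$. The \emph{finite $W$-superalgebra} is $U(\g,e)=(\End_\g Q_\chi)^{\mathrm{op}}$.
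\end{defn}

Put $D_i=x_i-\chi(x_i)\in U(\m)$. By Frobenius reciprocity, evaluation at $1_\chi$ identifies $U(\g,e)$ with
\[
W=\{q\in Q_\chi\mid D_iq=0\ \text{ for all } i\}.
\]
The product becomes $(u1_\chi)\cdot q=uq$, for $u\in U(\g)$ with $u1_\chi\in W$ and $q\in W$. We work with $W$ from now on.

\subsection{The Kazhdan filtration}\label{kazhdan}

Give $\g(j)$ the \emph{degree} $j+2$, and let $F_dU(\g)$ be the span of the products of homogeneous elements of total degree at most $d$. Since a bracket lowers the degree by $2$, the PBW theorem shows that $F_dU(\g)$ is spanned by the ordered monomials of degree at most $d$ and that $\gr U(\g)=S(\g)$. Moreover $[F_dU(\g),F_{d'}U(\g)]\subseteq F_{d+d'-2}U(\g)$, and the commutator induces the Poisson bracket $\{\cdot,\cdot\}$ on $S(\g)$ that extends the bracket of $\g$. Set
\[
F_dQ_\chi=F_dU(\g)1_\chi,\qquad F_dW=W\cap F_dQ_\chi.
\]

A monomial in $S(V)$ has a degree and also a \emph{length}, the number of its factors. Subscripts, as in $S(V)_d$ and $S(V)_{\leqslant d}$, refer to the degree. All the $y_i$ and $z_k$ have positive degree. Hence $S(V)_{\leqslant d}$ is finite-dimensional, it is zero for $d<0$, and its monomials have length at most $d$.

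Order the basis $\{y_i,z_k\}$ of $V$ in any way. Let
\[
\sigma:S(V)\longrightarrow Q_\chi
\]
be the PBW bijection, which sends an ordered monomial to the same product applied to $1_\chi$. In a PBW monomial of $U(\g)$, place the factors from $\m$ last. Each of them acts on $1_\chi$ by a scalar, and this scalar is zero unless the factor has degree $0$. Therefore $F_dQ_\chi=\sigma(S(V)_{\leqslant d})$.

We use $\sigma$ to identify $\gr Q_\chi$ with $S(V)$. The map $u\mapsto u1_\chi$ then induces the surjective algebra homomorphism
\begin{equation}\label{kappa}
\kappa:S(\g)\longrightarrow S(V),\qquad \kappa(w)=\chi(w)+\pr(w)\quad(w\in\g).
\end{equation}
By the formula for the product in $W$, the algebra $\gr W$ is a subalgebra of $S(V)$.

\section{The structure of finite $W$-superalgebras over $\C$}

Let $\varepsilon:S(V)\to S(\fc)$ be the algebra homomorphism that kills the $y_i$ and fixes the $z_k$. Put
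\[
\pi=\varepsilon\circ\sigma^{-1}:Q_\chi\longrightarrow S(\fc).
\]
This is a filtered linear map with $\gr\pi=\varepsilon$.

Let $\partial_i$ be the left partial derivative of $S(V)$ with respect to $y_i$. Below, $\alpha$ runs over the $N$-tuples of non-negative integers with $\alpha_i\leqslant1$ whenever $y_i$ is odd. We write $|\alpha|=\sum_i\alpha_i$, $\alpha!=\prod_i\alpha_i!$, and
\[
y^\alpha=y_1^{\alpha_1}\cdots y_N^{\alpha_N},\qquad
\partial^\alpha=\partial_N^{\alpha_N}\cdots\partial_1^{\alpha_1},\qquad
D^\alpha=D_N^{\alpha_N}\cdots D_1^{\alpha_1}.
\]
With these orders, $\varepsilon(\partial^\alpha(y^\beta b))=\delta_{\alpha\beta}\,\alpha!\,b$ for $b\in S(\fc)$. This gives Taylor's formula
\begin{equation}\label{taylor}
a=\sum_\alpha\frac{y^\alpha}{\alpha!}\,\varepsilon(\partial^\alpha a)\qquad(a\in S(V)).
\end{equation}

\subsection{Three lemmas}

\begin{lemma}\label{symbol}
We have $D_iF_dQ_\chi\subseteq F_{d-n_i}Q_\chi$. The induced operator on $S(V)$ is $\gr D_i=\partial_i+L_i$, where $L_i$ is a derivation that preserves length.
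\end{lemma}

\begin{proof}
For $u\in U(\g)$ we have $D_iu1_\chi=[x_i,u]1_\chi$, because $D_i1_\chi=0$ and $\chi$ is even. The derivation $\ad x_i$ lowers the degree by $n_i$. This gives the inclusion, and shows that $\gr D_i\circ\kappa=\kappa\circ\ad x_i$. Hence $\gr D_i$ is a derivation of $S(V)$. By \eqref{kappa} and \eqref{pairing}, its value on $w\in V$ is
\[
\kappa([x_i,w])=\omega(x_i,w)+\pr[x_i,w]=\partial_iw+\pr[x_i,w].
\]
So $L_i=\gr D_i-\partial_i$ is a derivation that maps $V$ to $V$.
\end{proof}

\begin{defn}
The \emph{Taylor map} $T:Q_\chi\to S(V)$ is
\[
T(q)=\sum_\alpha\frac{y^\alpha}{\alpha!}\,\pi(D^\alpha q).
\]
\end{defn}

The operator $D^\alpha$ lowers the filtration by $\sum_i\alpha_in_i$, which is the degree of $y^\alpha$. So the sum is finite, and $T(F_dQ_\chi)\subseteq S(V)_{\leqslant d}$. The map $T$ preserves parity.

\begin{lemma}\label{triangular}
The operator $\gr T-1$ on $S(V)$ strictly increases length. Consequently $T:F_dQ_\chi\to S(V)_{\leqslant d}$ is bijective for every $d$.
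\end{lemma}

\begin{proof}
Let $a$ be a monomial of length $\ell$. By Lemma~\ref{symbol},
\[
(\gr T)(a)=\sum_\alpha\frac{y^\alpha}{\alpha!}\,
\varepsilon\bigl((\partial_N+L_N)^{\alpha_N}\cdots(\partial_1+L_1)^{\alpha_1}a\bigr).
\]
Expand the products. The terms containing no $L_i$ add up to $a$, by \eqref{taylor}. Every other term contains fewer than $|\alpha|$ operators $\partial_i$. After multiplication by $y^\alpha$, it is therefore a combination of monomials of length greater than $\ell$.

Length is bounded on $S(V)_d$, so $\gr T$ is unipotent on each $S(V)_d$. The last assertion follows by induction on $d$.
\end{proof}

\begin{lemma}\label{whittaker}
A vector $q\in Q_\chi$ lies in $W$ if and only if $T(q)\in S(\fc)$. In that case $T(q)=\pi(q)$.
\end{lemma}

\begin{proof}
If $q\in W$, then $D^\alpha q=0$ for $\alpha\neq0$, so $T(q)=\pi(q)$.

Conversely, let $T(q)\in S(\fc)$. The $y^\alpha$ form a basis of $S(V)$ over $S(\fc)$, so $\pi(D^\alpha q)=0$ for all $\alpha\neq0$. By the PBW theorem the $D^\alpha$ form a basis of $U(\m)$, and those with $\alpha\neq0$ span the kernel $J$ of $\chi:U(\m)\to\C$. Thus $\pi(Jq)=0$. Since $D^\alpha D_i\in J$ for all $\alpha$ and $i$, we get $T(D_iq)=0$. As $T$ is injective, $D_iq=0$.
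\end{proof}

\subsection{The PBW theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{triangular} and~\ref{whittaker}, the map
\begin{equation}\label{bijection}
\pi:F_dW\longrightarrow S(\fc)_{\leqslant d}
\end{equation}
is bijective for every $d$. Hence the restriction of $\gr\pi=\varepsilon$ to $\gr W$ is a bijection onto $S(\fc)$. Since $\varepsilon$ is an algebra homomorphism,
\begin{equation}\label{iso}
\varepsilon:\gr W\longrightarrow S(\fc)
\end{equation}
is an isomorphism of graded superalgebras. Finally, $S(\fc)=S(\g^e)$ if $r$ is even, and $S(\fc)=S(\g^e)\otimes\C[v]$ if $r$ is odd.
\end{proof}

We now read off the generators and their relations.

\begin{theorem}\label{pbw}
For $1\leqslant k\leqslant s$ there is a unique $\Theta_k\in U(\g,e)$ with $\pi(\Theta_k)=z_k$. It has the parity of $z_k$, and it is given by the finite sum
\begin{equation}\label{formula}
\Theta_k=\sum_{j\geqslant0}(1-\sigma T)^j(z_k1_\chi).
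\end{equation}
These elements have the following properties.
\begin{enumerate}
\item $\Theta_k=\sigma(z_k+A_k+B_k)$, where $A_k$ is a combination of monomials of degree $m_k+2$ and length at least $2$, and $B_k$ has degree less than $m_k+2$. Every monomial in $A_k$ and $B_k$ contains some $y_i$.
\item The symbols of $\Theta_1,\dots,\Theta_s$ freely generate $\gr U(\g,e)$ as a supercommutative algebra. The monomials $\Theta_1^{b_1}\cdots\Theta_s^{b_s}$, with $b_k\geqslant0$ and with $b_k\leqslant1$ for odd $z_k$, form a basis of $U(\g,e)$.
\item $[\Theta_i,\Theta_j]\in F_{m_i+m_j+2}W$ for all $i,j$. If $z_i,z_j\in\g^e$ and $[z_i,z_j]=\sum_kc_{ij}^kz_k$, then
\[
[\Theta_i,\Theta_j]\equiv\sum_kc_{ij}^k\Theta_k+q_{ij}(\Theta_1,\dots,\Theta_s)\pmod{F_{m_i+m_j+1}W},
\]
where the polynomial $q_{ij}$ has no constant or linear terms.
\item If $r$ is odd, then $\Theta_s=v1_\chi$ and $[\Theta_s,\Theta_s]=1$.
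\item Suppose that, in the basis $\{x_i,y_i,z_k\}$, the structure constants of $\g$ and the values of $\chi$ lie in a subfield $K$ of $\C$, for example $\mathbb{Q}$. Then $A_k$, $B_k$ and $q_{ij}$ have coefficients in $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Existence and uniqueness follow from \eqref{bijection}, and $\Theta_k=T^{-1}(z_k)$ by Lemma~\ref{whittaker}. By Lemma~\ref{triangular}, $\sigma T$ is unipotent on each $F_dQ_\chi$. This gives \eqref{formula}.

(1) The vector $\Theta_k$ lies in $F_{m_k+2}Q_\chi$. Its symbol is $(\gr T)^{-1}(z_k)$, which is $z_k$ plus longer terms. The last statement is the equation $\pi(\Theta_k)=z_k$.

(2) The isomorphism \eqref{iso} sends the symbol of $\Theta_k$ to $z_k$. A basis of $\gr W$ lifts to a basis of $W$.

(3) By (1), $\Theta_k=u_k1_\chi$ for some $u_k\in F_{m_k+2}U(\g)$ with symbol $z_k+A_k\in S(V)\subseteq S(\g)$. Thus $[\Theta_i,\Theta_j]=[u_i,u_j]1_\chi$ lies in $F_{m_i+m_j+2}W$, and its symbol in that degree is
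\[
\kappa(\{z_i+A_i,\,z_j+A_j\}).
\]
Let $z_i,z_j\in\g^e$, and expand this by the Leibniz rule. Each term is an element $\kappa([w,w'])$, with $w,w'\in V$, multiplied by the remaining factors of two monomials. In $\{A_i,A_j\}$ at least two factors remain. In $\{z_i,A_j\}$ and $\{A_i,z_j\}$ at least one factor remains, and the constant term $\omega(w,w')$ of $\kappa([w,w'])$ vanishes because $w$ or $w'$ lies in $\g^e$. So the symbol is $[z_i,z_j]$ plus terms of length at least $2$. Let $q_{ij}$ be the image of these terms under $\varepsilon$. The two sides of the congruence then have the same image under \eqref{iso}.

(4) We have $[x_i,v]\in\m$, so $D_iv1_\chi=\omega(x_i,v)1_\chi=0$. Hence $v1_\chi\in W$, and $\pi(v1_\chi)=v$. Also $[v,v]1_\chi=\omega(v,v)1_\chi=1_\chi$.

(5) The matrix of $\sigma T$ in the PBW basis has entries in $K$. Now use \eqref{formula} and the construction of $q_{ij}$ in (3).
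\end{proof}

\begin{rem}
For an illustration, take $\g=\mathfrak{sl}_2$ with $(e,f)=1$. Then $D=f-1$, $y=h/2$ and $z=e$. One finds
\[
T(y1_\chi)=y,\qquad T(y^21_\chi)=y^2+y,\qquad T(e1_\chi)=e-y^2.
\]
So $\Theta=T^{-1}(e)=(e+y^2-y)1_\chi$, the image of the Casimir element $ef+h^2/4-h/2$.
\end{rem}

\section{Reduced $W$-superalgebras in positive characteristic}

Let $\kk$ be an algebraically closed field of characteristic $p>2$. In this section $\g$ is a finite-dimensional restricted Lie superalgebra over $\kk$, with a $\Z$-grading such that $\g(j)_{\bar0}^{[p]}\subseteq\g(pj)$. We fix $\chi\in\g^*$ satisfying \eqref{good}, where $\g^e$ denotes the radical of $\omega$. This covers the reductions modulo large primes used in \cite{ZS1}, and the gradings of basic classical Lie superalgebras constructed in \cite[Theorem 3.1]{WZ}. Section 2 remains valid over $\kk$, and we keep its notation.

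Let $\eta\in\g_{\bar0}^*$ agree with $\chi$ on $\m_{\bar0}$. The reduced enveloping algebra $U_\eta(\g)$ is the quotient of $U(\g)$ by the relations $w^p=w^{[p]}+\eta(w)^p$ for $w\in\g_{\bar0}$. Its PBW basis consists of the ordered monomials with all exponents less than $p$.

For even $x_i$ we have $x_i^{[p]}\in\g(-pn_i)\subseteq\m\cap\ker\chi$. So $\m$ is a restricted subalgebra, and $\chi$ defines a character of $U_\eta(\m)$. Put
\[
Q_\chi^\eta=U_\eta(\g)\otimes_{U_\eta(\m)}\kk1_\chi,\qquad
U_\eta(\g,e)=(\End_\g Q_\chi^\eta)^{\mathrm{op}}.
\]
As before, $U_\eta(\g,e)$ is the common kernel of the $D_i$ on $Q_\chi^\eta$, filtered by its intersections with $F_dQ_\chi^\eta=F_dU(\g)1_\chi$. For a superspace $E$, let $\overline S(E)$ be the quotient of $S(E)$ by the ideal generated by the $w^p$ with $w\in E_{\bar0}$.

\begin{theorem}\label{modular}
There is an isomorphism of graded superalgebras
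\[
\gr U_\eta(\g,e)\cong\overline S(\fc).
\]
Formula \eqref{formula} and statements {\rm(1)--(4)} of Theorem~\ref{pbw} hold for $U_\eta(\g,e)$, with truncated polynomials in place of polynomials. In particular, the monomials $\Theta_1^{b_1}\cdots\Theta_s^{b_s}$, with $0\leqslant b_k<p$ for even $z_k$ and $0\leqslant b_k\leqslant1$ for odd $z_k$, form a basis of $U_\eta(\g,e)$.
\end{theorem}

\begin{proof}
Let $w\in V\cap\g(j)$ be even. Since $j\geqslant-1$, the element $w^{[p]}+\eta(w)^p$ has degree at most $\max(pj+2,0)<p(j+2)$. So the surjection $S(V)=\gr Q_\chi\to\gr Q_\chi^\eta$ factors through $\overline S(V)$. By the PBW theorem for $U_\eta(\g)$, the spaces $\overline S(V)$ and $Q_\chi^\eta$ have the same dimension. Hence $\gr Q_\chi^\eta=\overline S(V)$, and the PBW bijection $\sigma:\overline S(V)\to Q_\chi^\eta$ maps $\overline S(V)_{\leqslant d}$ onto $F_dQ_\chi^\eta$.

Define $\pi$ and $T$ as in Section 3, summing only over those $\alpha$ with all $\alpha_i<p$. Then $\alpha!$ is invertible in $\kk$, the $y^\alpha$ form a basis of $\overline S(V)$ over $\overline S(\fc)$, and \eqref{taylor} holds in $\overline S(V)$. Derivations kill $p$-th powers of even elements, so $\partial_i$ and $L_i$ descend to $\overline S(V)$. Thus Lemmas~\ref{symbol} and~\ref{triangular} hold.

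The $D^\alpha$ form a basis of $U_\eta(\m)$, and those with $\alpha\neq0$ span the kernel of $\chi$. Thus Lemma~\ref{whittaker} holds too. The deductions of Section 3.2 now apply unchanged, with $\kappa$ followed by the quotient map $S(V)\to\overline S(V)$.
\end{proof}

\end{document}
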